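\documentclass[12pt]{amsart}
\usepackage{amssymb}
\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Spinc}{\operatorname{Spin}^{c}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\fb}{\operatorname{BF}}

\begin{document}
\title[Vanishing of Bauer-Furuta invariants]{A short proof of the vanishing theorem for Bauer-Furuta invariants under $\Z_2$-actions}
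\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
N.~Nakamura used Bredon cohomology to show that certain smooth involutions force the Bauer-Furuta invariant of a $4$-manifold to vanish.
We give an elementary proof of his theorem.
After a polynomial perturbation, the involution exchanges the circles of the moduli space in pairs, and the two members of each pair cancel.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

F.~Fang~\cite{Fang} found conditions under which a $\Z_p$-action makes a Seiberg-Witten invariant divisible by $p$, and N.~Nakamura~\cite{Np} reproved and extended this result by a geometric method.

When the moduli space has dimension one, the relevant invariant is instead the stable cohomotopy class of S.~Bauer and M.~Furuta~\cite{BF}.
Nakamura~\cite{N} obtained a vanishing theorem for this class in the presence of an involution, and used it to detect a nonsmoothable locally linear involution on $K3\#K3$.
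This paper gives a short and elementary proof of that vanishing theorem.

We first fix notation.
Throughout, $X$ is a closed connected oriented smooth $4$-manifold on which $\Z_2$ acts smoothly, preserving the orientation, and $c$ is a $\Spinc$-structure to which the action has been lifted.
Choose an invariant metric and an invariant connection $A_0$ on the determinant line bundle.
Write the equivariant index of the Dirac operator as
$$
\ind_{\Z_2}D_{A_0}=k_+\C_++k_-\C_-,
$$
where the generator $\iota$ of $\Z_2$ acts on the complex line $\C_\pm$ by $\pm1$.
The dimensions of $H^1(X;\R)$, $H^+(X;\R)$ and $H^+(X;\R)^{\Z_2}$ are denoted by $b_1$, $b_+$ and $b_+^{\Z_2}$.

\begin{Theorem}[\cite{N}, Theorem 1.1]\label{thm:main}
The Bauer-Furuta invariant $\fb(c)$ vanishes whenever
\begin{enumerate}
\item $b_1=0$, $b_+\geq 2$ and $b_+^{\Z_2}\geq 1$,
\item $b_+-b_+^{\Z_2}$ is odd,
\item $d(c)=2(k_++k_-)-(1+b_+)=1$,
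\item $2k_\pm<1+b_+^{\Z_2}$.
\end{enumerate}
\end{Theorem}

Our proof runs as follows.
By (1) and (4), a finite dimensional approximation of the monopole map can be perturbed so that $\iota$ acts freely on its moduli space.
By (3) this space is a union of circles, and by (2) $\iota$ reverses its orientation.
An orientation-reversing homeomorphism of a circle has a fixed point, so $\iota$ must exchange the circles in pairs.
By (2) again, paired circles contribute opposite elements to $\fb(c)$.

The proof in \cite{N}, which follows a method of Bauer~\cite{B2}, is the only earlier one that we know.
It reaches a stable range by the equivariant Freudenthal theorem, identifies the ordinary and the equivariant invariant with obstruction classes, and computes Bredon cohomology and a forgetful map from an explicit cell structure.
None of these steps is needed here, and no cohomology or cohomotopy group is computed.
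Apart from the definition of $\fb(c)$, our tools are the Weierstrass approximation theorem and Sard's theorem.

Several ingredients have precedents.
Making the action on the moduli space free by a dimension count is Nakamura's idea from \cite[\S3]{Np}, where it is applied for even $d(c)$ to count points modulo $p$.
See also D.~Baraglia~\cite{Ba} for equivariant transversality in Seiberg-Witten theory.
The use of equivariant polynomials for general position goes back to E.~Bierstone~\cite{Bi} and M.~Field~\cite{Fi}.
Our last step is a concrete instance of the familiar formula $\mathrm{res}\circ\mathrm{tr}=1+\iota$ for the transfer (see \cite{May}).
What we add is the pairing of the circles and the resulting cancellation.

Section~\ref{sec:bf} recalls the definition of $\fb(c)$ and translates the hypotheses into linear algebra.
Section~\ref{sec:perturb} constructs the perturbation, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

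\section{Bauer-Furuta invariants}\label{sec:bf}

From now on we assume the hypotheses of Theorem~\ref{thm:main} and put $G=\Z_2\times S^1$.

\subsection{Finite dimensional approximation}

Let $\CC$ and $\UU$ be the usual Sobolev completions of $\Omega^1(X)\oplus\Gamma(S^+)$ and $\Gamma(S^-)\oplus i\Omega^+(X)\oplus\Omega^0(X)/\R$.
The monopole map $\mu\colon\CC\to\UU$ and its linear part $\D$ are
\begin{align*}
\mu(a,\phi)&=(D_{A_0+ia}\phi,\ F^+_{A_0+ia}-q(\phi),\ d^*a),\\
\D(a,\phi)&=(D_{A_0}\phi,\ id^+a,\ d^*a),
\end{align*}
where $q$ is the quadratic term of the Seiberg-Witten equations.
Both maps are $G$-equivariant, with $S^1$ acting by scalars on spinors and trivially on forms.

For a representation $V$, let $S^V=V\cup\{\infty\}$, with base point $\infty$.
The only fact from gauge theory that we use is the construction of the invariant.

\begin{Theorem}[\cite{BF}; see \cite{Sz}, \S2, for the equivariance]\label{thm:approx}
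For a sufficiently large finite dimensional $G$-invariant subspace $W\subset\UU$ with $W+\im\D=\UU$, and for $V=\D^{-1}(W)$, the map $\mu$ induces a pointed $G$-map
$$
f\colon S^V\to S^W.
$$
The invariant $\fb(c)$ is the class of $f$ in
$$
\{S^V,S^W\}^{S^1}=\operatorname*{colim}_U\,[S^U\wedge S^V,S^U\wedge S^W]^{S^1},
$$
where $U$ runs over finite sums of the $S^1$-representations $\R$ and $\C$.
\end{Theorem}

\subsection{The representations $V$ and $W$}

The orthogonal $G$-representations $V$ and $W$ are sums of four \emph{types} of representation, $\R_+$, $\R_-$, $\C_+$ and $\C_-$.
The subscript is the sign by which $\iota$ acts, and $S^1$ acts trivially on $\R_\pm$ and by scalars on $\C_\pm$.
Since $b_1=0$, the exact sequence $0\to\ker\D\to V\to W\to\coker\D\to0$ gives
\begin{equation}\label{eq:index}
V-W=k_+\C_++k_-\C_--b_+^{\Z_2}\,\R_+-(b_+-b_+^{\Z_2})\,\R_-
\end{equation}
as virtual representations.

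The isotropy group $G_x$ of $x\in V$ is the intersection of the kernels of the types that occur in $x$, that is, in which $x$ has a non-zero component.
The kernels of $\R_-$ and $\C_\pm$ are $S^1$ and $H_\pm=\langle(\iota,\pm1)\rangle$, and any two of these three groups meet trivially.
So every non-trivial isotropy group is one of $G$, $S^1$, $H_+$, $H_-$.

\begin{Lemma}\label{lem:linear}
Write $\iota_V$ and $\iota_W$ for the actions of $\iota$ on the real vector spaces $V$ and $W$. Then
\begin{itemize}
\item[(a)] $\dim V-\dim W=2$,
\item[(b)] $\det\iota_V\cdot\det\iota_W=-1$,
\item[(c)] $\dim V^H-\dim W^H<\dim G/H$ for $H=G,\ S^1,\ H_\pm$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{eq:index}, the left sides of (a) and (b) are $d(c)+1$ and $(-1)^{b_+-b_+^{\Z_2}}$.
For $H=G,\ S^1,\ H_\pm$, the inequality (c) reads $-b_+^{\Z_2}<0$, $-b_+<0$ and $2k_\pm-b_+^{\Z_2}<1$ respectively.
\end{proof}

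\section{Equivariant perturbation}\label{sec:perturb}

In this section we deform $f$ so that its zero set is a manifold with a free $G$-action.
Let $\PP_N$ be the finite dimensional vector space of $G$-equivariant real polynomial maps $V\to W$ of degree at most $N$.

\begin{Lemma}\label{lem:eval}
For $N\geq2$ and $x\in V$, the evaluation map $\PP_N\to W^{G_x}$, $p\mapsto p(x)$, is surjective.
\end{Lemma}

\begin{proof}
It suffices to find, for each type $\rho$ fixed by $G_x$, an equivariant polynomial $h\colon V\to\rho$ of degree at most $2$ with $h(x)=1$.
Indeed, for any $w$ in the $\rho$-part of $W$, the map $h\cdot w$ then lies in $\PP_N$ and sends $x$ to $w$.

A constant serves for $\R_+$, and a linear coordinate serves for any type that occurs in $x$.
If at most one of $\R_-,\C_+,\C_-$ occurs in $x$, then $G_x$ fixes no further type.
If two of them occur, denote their coordinates by the corresponding letters among $r,z_+,z_-$.
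One of the products
$$
rz_+\colon V\to\C_-,\qquad rz_-\colon V\to\C_+,\qquad \operatorname{Re}(z_+\bar z_-)\colon V\to\R_-
$$
then serves for the third type.
\end{proof}

\begin{Proposition}\label{prop:free}
After a pointed $G$-homotopy, $f$ is smooth near $Z=f^{-1}(0)$, the value $0$ is regular, and $G$ acts freely on $Z$.
\end{Proposition}

\begin{proof}
The set $K=\{|f|\leq2\}$ is a compact invariant subset of $V$.
Approximate $f|_K$ by a polynomial and average over $G$.
This shows that, for some $N\geq2$, the open set of $p\in\PP_N$ with $|p-f|<1$ on $K$ is non-empty.

For each of the finitely many isotropy groups $H$, the set $V_H=\{x\in V\mid G_x=H\}$ is open in $V^H$, and the evaluation $\PP_N\times V_H\to W^H$ is a submersion by Lemma~\ref{lem:eval}.
By the parametric form of Sard's theorem \cite[Chapter 2, \S3]{GP}, $0$ is a regular value of $p\colon V_H\to W^H$ for almost every $p$.
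Choose $p$ with this property for all $H$, and with $|p-f|<1$ on $K$.
The zero set of $p$ in $V_H$ is a manifold of dimension $\dim V^H-\dim W^H$, and it is a union of orbits $G/H$.
By Lemma~\ref{lem:linear}(c), it is empty unless $H$ is trivial.
Thus all zeros of $p$ lie in the open set $V_{\{e\}}$, and they are regular.

Take a continuous function $\beta\colon[0,2]\to[0,1]$ with $\beta=1$ on $[0,1]$ and $\beta(2)=0$.
Deform $f$ by $f+s\,\beta(|f|)(p-f)$, $0\leq s\leq1$, on $K$, leaving it unchanged elsewhere.
As $|p-f|<1$, the final map can vanish only in the open set $\{|f|<1\}$, and there it equals $p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $f$ and $Z$ be as in Proposition~\ref{prop:free}.
By Lemma~\ref{lem:linear}(a), $Z$ is a closed surface in $V$.
Hence the moduli space $M=Z/S^1$ is a finite union of circles, and $\iota$ acts on it without fixed points.

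\subsection{Pairing the circles}

\begin{Lemma}\label{lem:pair}
There is a compact $S^1$-invariant set $Z_0$ with $Z=Z_0\sqcup\iota Z_0$.
\end{Lemma}

\begin{proof}
Orient $V$ and $W$.
The exact sequences $0\to T_xZ\to V\xrightarrow{df_x}W\to0$ orient $Z$, and this orientation together with the vector field generating the $S^1$-action orients $M$.
The involution $\iota$ preserves that vector field, and it multiplies the orientation of $Z$ by $\det\iota_V\cdot\det\iota_W=-1$.
So $\iota$ reverses the orientation of $M$.

If $\iota$ mapped a circle of $M$ to itself, it would therefore have a fixed point on that circle, which is impossible.
Thus $\iota$ exchanges the circles in pairs.
Pick one circle from each pair, and let $Z_0$ be the preimage of their union.
\end{proof}

\subsection{Completion of the proof}

Let $U_0\subset V$ be an $S^1$-invariant open neighborhood of $Z_0$, so small that it is disjoint from $U_1=\iota U_0$.
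By compactness, there is $\varepsilon>0$ with $|f|\geq\varepsilon$ outside $U_0\cup U_1$.
Compose $f$ with the radial $G$-map $S^W\to S^W$ that stretches the open $\varepsilon$-ball over $W$ and sends its complement to $\infty$.
This map is $G$-homotopic to the identity, so we may assume that $f=\infty$ outside $U_0\cup U_1$.

For $j=0,1$, let $f_j\colon S^V\to S^W$ be equal to $f$ on $U_j$ and to $\infty$ elsewhere.
These are continuous pointed $S^1$-maps, and the equivariance of $f$ gives
$$
f_1=\iota_W\circ f_0\circ\iota_V.
$$
Let $\Sigma$ denote suspension by the trivial representation $\R$.
We compute in $[S^{\R\oplus V},S^{\R\oplus W}]^{S^1}$, which is a group under concatenation in the suspension coordinate $t\in\R$.

First, compress the support of $\Sigma f$ into $t<0$ over $U_0$ and into $t>0$ over $U_1$.
The two deformations can be made independently, because $U_0$ and $U_1$ are disjoint and $f=\infty$ outside them.
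The result is the concatenation of $\Sigma f_0$ and $\Sigma f_1$, so
\begin{equation}\label{eq:sum}
[\Sigma f]=[\Sigma f_0]+[\Sigma f_1].
\end{equation}

Second, the $S^1$-equivariant isometries of $\R\oplus V$ form a group $\mathrm{O}(m)\times\mathrm{U}(n)$, whose two components are distinguished by the real determinant.
So $1\oplus\iota_V$ is joined to $(\det\iota_V)\oplus\mathrm{id}_V$ by a path of such isometries, and likewise for $W$.
Hence $\Sigma f_1=(1\oplus\iota_W)\circ\Sigma f_0\circ(1\oplus\iota_V)$ is $S^1$-homotopic to
$$
(t,x)\mapsto(\det\iota_V\cdot\det\iota_W\cdot t,\ f_0(x))=(-t,\ f_0(x)).
$$
This is $\Sigma f_0$ with the suspension coordinate reversed, so $[\Sigma f_1]=-[\Sigma f_0]$.
Now \eqref{eq:sum} gives $[\Sigma f]=0$, and therefore $\fb(c)=0$.
\qed

\subsection{Remarks}

\begin{Remark}
The argument uses nothing about $f$ except its equivariance.
It shows that, if $V$ and $W$ are sums of $\R_\pm$ and $\C_\pm$ satisfying (a)--(c) of Lemma~\ref{lem:linear}, then every pointed $G$-map $S^V\to S^W$ becomes $S^1$-equivariantly null-homotopic after one suspension by $\R$.
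\end{Remark}

\begin{Remark}
The hypothesis $d(c)=1$ enters only through Lemma~\ref{lem:pair}.
In higher dimensions, a free orientation-reversing involution can preserve a component, as the antipodal map of $S^2$ does.
\end{Remark}

\begin{Remark}
The version for involutions of odd type in \cite[\S4(iv)]{N} is also covered.
There the involution lifts to an automorphism $g$ of $c$ with $g^2=-1$ on spinors, and $k_\pm$ are replaced by the multiplicities $k_1$ and $k_3$ of the eigenvalues $\sqrt{-1}$ and $-\sqrt{-1}$ of $g$ in the index.
Then $\sqrt{-1}\,g$ is a lift of order two with $k_+=k_3$ and $k_-=k_1$, and Theorem~\ref{thm:main} applies to it.
\end{Remark}

\end{document}
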